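\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\mathbb D}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\ao}{{\alpha_0}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ovl}{\overline}
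\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Wigner measures on the disk from the Bessel recurrence]{Wigner measures for the Schr\"odinger equation on the disk from the Bessel recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the structure theorem of Anantharaman, L\'eautaud and Maci\`a for Wigner measures of the Dirichlet Schr\"odinger equation on the disk. One argument covers the semiclassical and the microlocal versions, for every smooth time-dependent potential.

After integration in time, an eigenfunction interacts with at most one eigenfunction of each angular momentum. The three-term recurrence for Bessel functions identifies these pairs and gives their energy differences. This produces both the rational invariant tori and the Heisenberg equation on the circle, without Fourier integral operators, second-microlocal calculus or propagation theorems at the boundary.

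The computation corrects one sign in the original statement: the kinetic energy on the circle is negative. An example shows that the correction is necessary. We also recover absolute continuity and the interior and boundary observability inequalities.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $\D\subset\R^2$ be the open unit disk, with points $z=(x,y)$, and let $V\in C^\infty(\R\times\ovl\D;\R)$. This article concerns the high-frequency behaviour of the equation
\begin{equation}\label{e:S}
D_tu=\Big(-\frac12\Delta+V(t,z)\Big)u,\qquad u|_{\partial\D}=0,\qquad u|_{t=0}=u^0\in L^2(\D),
\end{equation}
where $D=-i\partial$. Its solution is written $u(t)=U_V(t)u^0$.

The Wigner measures of a bounded sequence of solutions record where its mass ends up in phase space. They are invariant under the billiard flow, but invariance alone would allow all the mass to sit on one periodic orbit. Anantharaman, L\'eautaud and Maci\`a \cite{ALM} proved a structure theorem which rules this out. A Wigner measure is the sum of a stationary, rotation-invariant part and of one term for each rational angle of reflection. Each of the latter terms is the position density of a mixed quantum state on a circle, evolving under a one-dimensional Schr\"odinger equation. Our purpose is to give a simple proof of this result, which is stated in Theorems \ref{t:sc} and \ref{t:ml}.

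\subsection{Two consequences of the structure theorem}
The main applications given in \cite{ALM} can be stated without phase-space notation.

\begin{corollary}\label{c:ac}
Let $\|u_n^0\|_{L^2(\D)}=1$. Every weak-$*$ limit of $|U_V(t)u_n^0|^2\,dz\,dt$ has the form $\nu_t(dz)\,dt$, where $\nu_t$ is a probability measure on $\ovl\D$ whose restriction to $\D$ is absolutely continuous.
\end{corollary}

\begin{theorem}\label{t:obs}
Let $T>0$, and consider one of the following observations of the solution of \eqref{e:S}.
\begin{itemize}
\item[(a)] $\cX=L^2(\D)$ and $\cO u^0=u|_{(0,T)\times\Omega}$, where $\Omega$ is open in $\ovl\D$ and meets $\partial\D$.
\item[(b)] $\cX=H^1_0(\D)$ and $\cO u^0=\partial_ru|_{(0,T)\times\Gamma}$, where $\Gamma\neq\emptyset$ is open in $\partial\D$ and $r=|z|$.
\end{itemize}
If $\cO$ is injective, or if $V$ is independent of $t$, then $\|u^0\|_{\cX}\le C\|\cO u^0\|_{L^2}$ for all $u^0\in\cX$.
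\end{theorem}

\subsection{The approach through eigenfunctions}
The Dirichlet eigenfunctions are $J_m(\kappa r)e^{im\varphi}$, where $J_m(\kappa)=0$. In \cite[Section 1.3]{ALM} the authors ask whether their results can be reached from these functions, and they expect the spacings of the Bessel zeros to make this very technical. It turns out that only very small spacings matter, and that these are easy to compute.

Take an observable that changes the angular momentum by a fixed integer $q$. After integration in time it couples $(m,\kappa)$ only to those $(m+q,\kappa')$ for which $\kappa'^2-\kappa^2=O(1)$. There is at most one such $\kappa'$. We may therefore compute matrix elements one at a time, with errors $o(1)$ and no off-diagonal sum to control.

For $\kappa'$ to exist, $J_{m+q}$ must nearly vanish at the zero $\kappa$ of $J_m$. The recurrence relation gives
\[
\frac{J_{m+q}(\kappa)}{J_{m+1}(\kappa)}\approx\frac{\sin q\beta}{\sin\beta},\qquad \cos\beta=\frac m\kappa ,
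\]
so $\beta$ must be close to a multiple of $\pi/q$. These are the rational tori. One step of Newton's method then gives $\kappa'^2-\kappa^2$, and with it the Hamiltonian on the circle.

Apart from measure theory, the proof of the structure theorem uses classical identities for Bessel functions, the Calder\'on--Vaillancourt theorem, and the basic properties of semiclassical measures in $\R^2$. It needs no asymptotic expansion of Bessel functions. Invariance under the billiard flow is obtained as a conclusion.

\subsection{Relations to other works}
\subsubsection{Second microlocalization}
The statement of the theorem, the coordinates, the transverse variable $\eta$ and the Floquet parameter $\omega$ all come from \cite{ALM}. The description of concentration on resonant tori by operator-valued measures solving Heisenberg equations was developed for tori in \cite{Mac,AM,AFM}.

The proof in \cite{ALM} conjugates the equation by two Fourier integral operators and constructs two second-microlocal measures for each rational angle. It treats the boundary by carrying the expansions of G\'erard and Leichtnam \cite{GL} to one more order. The note \cite{ALMq} sketches a lighter version of that argument for quasimodes. We know of no other proof. Here these constructions are replaced by Lemmas \ref{l:gap} and \ref{l:matrix} and Proposition \ref{p:reduction}.

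\subsubsection{Spectral methods}
On flat tori, the study of limit measures through pairs of interacting frequencies goes back to Jakobson \cite{Jak} and Bourgain \cite{Bou}. Burq \cite{Bur} extended absolute continuity to equations with a bounded source term. Burq and Zhu \cite{BZ} prove observability on tori by combining frequency clusters with Bourgain spaces, and they point to a link between clusters and second microlocalization. Section \ref{s:reduction} is in the same spirit, and the norm used there is a Bourgain norm.

The quotient $J_{m+q}(\kappa)/J_{m+1}(\kappa)$ is a Lommel polynomial. The use of these polynomials to compare zeros of Bessel functions of different orders is classical; see \cite[\S\S9.6, 15.28]{Wat} and \cite{CLP}. Quadratic expansions of the spectrum of the disk appear in the physics literature on revivals \cite{RH}. Lemma \ref{l:matrix} is a case of Heisenberg's correspondence between matrix elements and Fourier coefficients.

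\begin{remark}
Our equation on the circle differs by one sign from the one in \cite{ALM}. With the original sign the theorem fails for some potentials; see Remark \ref{r:sign} and Appendix \ref{s:sign}. Corollary \ref{c:ac} and Theorem \ref{t:obs} are unaffected. All references to statements in \cite{ALM} are to the arXiv version.
\end{remark}

\section{The structure theorem}\label{s:statement}

\subsection{Semiclassical and microlocal Wigner measures}
Functions on $\D$ are extended by zero to $\R^2$, and scalar products are antilinear in the first argument. We write $\Op(a)=a(z,D_z,t,D_t)$ for the standard quantization of $a(z,\xi,t,H)$. We fix $\chi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-1,1]$. Let $(u_n^0)$ be bounded in $L^2(\D)$, and put
\[
u_n(t)=U_V(t)u_n^0,\qquad W_n(a)=\la u_n,\Op(a)u_n\ra_{L^2(\R^2\times\R)} .
\]

Given $h_n\to0^+$, a \emph{semiclassical measure} is a limit
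\begin{equation}\label{e:musc}
\mu_{sc}(a)=\lim_{n}W_n\big(a(z,h_n\xi,t,h_n^2H)\big),\qquad a\in C_c^\infty(\R^6).
\end{equation}
The data are \emph{$h_n$-oscillating from below} if $\lim_{\eps\to0}\limsup_n\|\one_{|h_nD_z|\le\eps}u_n^0\|_{L^2(\R^2)}=0$.

Let $\cS_0$ be the set of smooth symbols that are compactly supported in $(z,t)$ and agree, for $|\xi|^2+|H|$ large, with a function $a_{\rm hom}$ invariant under the dilations $(\xi,H)\mapsto(\tau\xi,\tau^2H)$, $\tau>0$. A \emph{microlocal measure} \cite{GerMDM} is a limit
\begin{equation}\label{e:muml}
\mu^\infty(a)=\lim_{R\to\infty}\lim_nW_n\Big(\Big(1-\chi\Big(\frac{|\xi|^2+|H|}{R^2}\Big)\Big)a\Big),\qquad a\in\cS_0 .
\end{equation}
It acts on the restriction of $a_{\rm hom}$ to $\{|\xi|^2+2|H|=2\}$. On that set, $H=|\xi|^2/2$ means $|\xi|=1$ and $H=1/2$.

\subsection{The billiard flow}
We write the points of $\ovl\D\times(\R^2\setminus\{0\})$ as
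\[
z=s(-\sin\theta,\cos\theta)-\sin\alpha\,(\cos\theta,\sin\theta),\qquad \xi=E(-\sin\theta,\cos\theta),
\]
with $\theta\in\R/2\pi\Z$, $E>0$, $|\alpha|\le\pi/2$ and $|s|\le\cos\alpha$. The angular momentum is $J=x\xi_y-y\xi_x=-E\sin\alpha$. The rotation $R^\tau$ of $(z,\xi)$ by the angle $\tau$ adds $\tau$ to $\theta$.

Fixing $(\theta,E,\alpha)$ selects an oriented chord, which ends at the boundary point of polar angle $\theta+\alpha+\pi/2$. The billiard flow follows this chord at speed $E$ and then passes to the chord $(\theta+\pi+2\alpha,E,\alpha)$. For $|\alpha|=\pi/2$ the chords are points and the flow is a rotation along the boundary.

For a symbol $a$, let $[a](\theta,E,\alpha,t)$ be the mean of $a(z,\xi,t,E^2/2)$ over the chord. Let $\lambda_{E,\alpha}$ be the probability measure that is uniform in $(s,\theta)$ for fixed $(E,\alpha)$, with $H=E^2/2$. It is invariant under rotations and under the billiard flow. The Fourier coefficients of $[a]$ are
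\begin{equation}\label{e:ahat}
\hat a_q(E,\alpha,t)=\frac1{2\pi}\int_0^{2\pi}[a]\,e^{-iq\theta}d\theta=\int a\,e^{-iq\theta}\,d\lambda_{E,\alpha},\qquad q\in\Z .
\end{equation}
They and their $t$-derivatives are continuous up to $E=0$ and $|\alpha|=\pi/2$. They decay rapidly in $q$, locally uniformly.

Put $\cR=\pi\Q\cap(-\pi/2,\pi/2)$. For $\ao\in\cR$, let $p=p(\ao)$ be the order of $\pi+2\ao$ in $\R/2\pi\Z$. Every orbit in $\{\alpha=\ao\}$ closes after $p$ chords, and the mean of $a$ over it is
\[
\la a\ra_\ao(\theta,E,t)=\frac1p\sum_{j=0}^{p-1}[a]\Big(\theta+\frac{2\pi j}p,E,\ao,t\Big)=\sum_{q\in p\Z}\hat a_q(E,\ao,t)e^{iq\theta}.
\]
For $a=V$ these quantities do not depend on $E$, which we then omit.

\subsection{Semiclassical formulation}
For $\omega\in\R/2\pi\Z$, let $\cH_\omega$ be the space of $v\in L^2_{\rm loc}(\R)$ with $v(\theta+2\pi)=e^{i\omega}v(\theta)$. Restriction identifies it with $L^2(0,2\pi)$. Let $U_{\ao,\omega}(t)$ be the propagator on $\cH_\omega$ of
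\begin{equation}\label{e:circle}
D_tv=\big(P_\ao(D_\theta)+\la V\ra_\ao(\theta,t)\big)v,\qquad P_\ao(\eta)=-\frac{\eta^2}{2\cos^2\ao}.
\end{equation}
Inside a trace, a function of $\theta$ stands for the multiplication operator on $L^2(0,2\pi)$.

\begin{theorem}\label{t:sc}
Let $(u_n^0)$ be bounded in $L^2(\D)$ and $h_n$-oscillating from below. Along a subsequence the limit \eqref{e:musc} exists, and it is a sum of nonnegative measures
\[
\mu_{sc}=\mu_{Leb}+\sum_{\ao\in\pi\Q\cap[-\pi/2,\pi/2]}\mu_\ao
\]
with the following properties.
\begin{itemize}
\item[(i)] Every term is carried by $\{z\in\ovl\D,\ E>0,\ H=E^2/2\}$ and is invariant under the billiard flow.
\item[(ii)] There is a finite measure $\mu'\ge0$, independent of $t$, such that $\mu_{Leb}=\big(\int\lambda_{E,\alpha}\,d\mu'(E,\alpha)\big)\,dt$.
\item[(iii)] For $\ao\in\cR$, the measure $\mu_\ao$ is carried by $\{\alpha=\ao\}$ and is given by
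\begin{equation}\label{e:trace}
\int a\,d\mu_\ao=\int_\R\int\Tr\big(\la a\ra_\ao(\cdot,E,t)\,\sigma_\ao(\omega,E,t)\big)\,\ell_\ao(d\omega,dE)\,dt .
\end{equation}
Here $\ell_\ao$ is a finite nonnegative measure on $\R/2\pi\Z\times(0,\infty)$. The $\sigma_\ao(\omega,E,t)$ are nonnegative operators of trace one on $L^2(0,2\pi)$, measurable in $(\omega,E)$ and continuous in $t$, and
\begin{equation}\label{e:heis}
\sigma_\ao(\omega,E,t)=U_{\ao,\omega}(t)\,\sigma_\ao(\omega,E,0)\,U_{\ao,\omega}(t)^* .
\end{equation}
Both $\ell_\ao$ and $\sigma_\ao(\cdot,0)$ are determined by the extracted sequence of initial data alone.
\item[(iv)] The measures $\mu_{\pm\pi/2}$ are independent of $t$, invariant under rotations, and carried by the sets $\{\alpha=\pm\pi/2\}$ of vectors tangent to $\partial\D$.
\end{itemize}
\end{theorem}

\subsection{Microlocal formulation}

\begin{theorem}\label{t:ml}
Let $(u_n^0)$ be any bounded sequence in $L^2(\D)$ for which the limit \eqref{e:muml} exists. Then $\mu^\infty$ has a decomposition with properties {\rm(i)--(iv)}, in which all the measures are carried by $\{E=1\}$.
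\end{theorem}

\begin{remark}\label{r:sign}
These are Theorems 2.4 and 2.6 of \cite{ALM}, where the tori are labelled by $(E,J)$ and $\ell_\ao$ denotes our $\ell_\ao(d\omega,dE)\,\delta_{E^2/2}(dH)\,dt$. The only difference is that \cite{ALM} has $-P_\ao$ in place of $P_\ao$ in \eqref{e:circle}. Complex conjugation maps $\cH_\omega$ to $\cH_{-\omega}$, preserves $|v|^2$, and reverses the signs of both terms on the right of \eqref{e:circle}. So the two statements are equivalent when $V=0$. In general, the statement of \cite{ALM} holds once $\la V\ra_\ao$ is replaced by $-\la V\ra_\ao$. Appendix \ref{s:sign} shows that a change is unavoidable.
\end{remark}

\begin{remark}\label{r:approx}
Suppose that $u_n$ solves \eqref{e:S} up to an error tending to zero in $L^1_{\rm loc}(\R;L^2(\D))$. By Duhamel's formula, $u_n(t)-U_V(t)u_n(0)\to0$ in $L^2(\D)$, locally uniformly in $t$. Both theorems therefore apply to such sequences.
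\end{remark}

\subsection{Plan of the proofs}
Section \ref{s:modes} contains two lemmas about pairs of eigenfunctions. Section \ref{s:reduction} uses them to express space-time matrix elements through such pairs. In Section \ref{s:proof} this formula is applied to the test symbol and to the potential, which proves both theorems. The applications are derived in Section \ref{s:obs}.

\section{Neighbouring eigenfunctions}\label{s:modes}

\subsection{Notation}
We use the following facts about the Bessel functions $J_m$, $m\in\Z$; see \cite{Wat}. They satisfy
\begin{gather}
J_{m-1}(r)+J_{m+1}(r)=\frac{2m}rJ_m(r),\qquad J_{m-1}-J_{m+1}=2J_m',\label{e:rec}\\
J_m''+r^{-1}J_m'+(1-m^2r^{-2})J_m=0,\label{e:ode}\\
\int_0^rJ_m(\kappa\tau)^2\,\tau\,d\tau=\frac{r^2}2\Big(J_m'(\kappa r)^2+\Big(1-\frac{m^2}{\kappa^2r^2}\Big)J_m(\kappa r)^2\Big).\label{e:lommel}
\end{gather}
The positive zeros of $J_m$ are simple and larger than $\max(|m|,2)$. By Sturm comparison for $\sqrt r\,J_m(r)$, they are more than $2$ apart. For $z=r(\cos\varphi,\sin\varphi)$, Bessel's integral reads
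\begin{equation}\label{e:G}
G_{m,\kappa}(z):=J_m(\kappa r)e^{im\varphi}=\frac1{2\pi}\int_0^{2\pi}e^{i\kappa(-x\sin\theta+y\cos\theta)}e^{im\theta}\,d\theta .
\end{equation}

A \emph{mode} is a pair $\gamma=(m,\kappa)\in\Z\times(0,\infty)$ with $J_m(\kappa)=0$. The letters $m,\kappa$ always denote the components of $\gamma$. We put
\[
\psi_\gamma=\frac{\one_\D\,G_{m,\kappa}}{\sqrt\pi\,|J_m'(\kappa)|},\qquad \alpha_\gamma=-\arcsin\frac m\kappa,\qquad \eta_\ao(\gamma)=m+\kappa\sin\ao .
\]
The $\psi_\gamma$ form an orthonormal basis of $L^2(\D)$ of Dirichlet eigenfunctions of $-\frac12\Delta$, with eigenvalues $\kappa^2/2$.

\begin{definition}
Two modes $\gamma=(m,\kappa)$ and $\gamma'=(m+q,\kappa')$ are \emph{neighbours} if $|\kappa'^{3/2}-\kappa^{3/2}|\le1$. We then write
\[
\gamma'=\gamma+q,\qquad d_q(\gamma)=\tfrac12(\kappa'^2-\kappa^2).
\]
A term that involves a nonexistent neighbour is understood to be zero.
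\end{definition}

Neighbours satisfy $|\kappa'-\kappa|\le\kappa^{-1/2}<1$. Hence $\gamma+q$ is unique if it exists, $\gamma+0=\gamma$, and $(\gamma+q)-q=\gamma$. In particular $\gamma\mapsto\gamma+q$ is injective. For fixed $q$ we also have $\alpha_{\gamma+q}-\alpha_\gamma\to0$ as $\kappa\to\infty$. Conversely, two modes with $|\kappa'^2-\kappa^2|\le K$ are neighbours once $\kappa$ is large in terms of $K$.

\subsection{Existence of neighbours and energy differences}
For $q\ne0$, let $\cR_q$ be the finite set of $\ao\in\cR$ such that $p(\ao)$ divides $q$.

\begin{lemma}\label{l:gap}
Fix $q\in\Z\setminus\{0\}$.
\begin{itemize}
\item[(a)] If $\kappa$ is large and $\gamma+q$ exists, there is $\ao\in\cR_q$ such that
\[
|\eta_\ao(\gamma)|\le C_q\big(1+|d_q(\gamma)|\big).
\]
In particular $\alpha_\gamma=\ao+O(\kappa^{-1/2})$.
\item[(b)] Fix also $\ao\in\cR$ and $R>0$. Suppose that $\eta=\eta_\ao(\gamma)\in[-R,R]$ and that $\kappa$ is large. Then $\gamma+q$ exists if and only if $q\in p(\ao)\Z$, and in that case
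\[
d_q(\gamma)=P_\ao(\eta+q)-P_\ao(\eta)+O(\kappa^{-1}),\qquad \eta_\ao(\gamma+q)=\eta+q+O(\kappa^{-1}).
\]
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{e:rec}, $J_{m+1}(\kappa)=-J_m'(\kappa)\neq0$. Put $f_j=J_{m+j}/J_{m+1}(\kappa)$. Then
\[
f_0(\kappa)=0,\qquad f_1(\kappa)=1,\qquad f_{j+1}(\kappa)+f_{j-1}(\kappa)=b_jf_j(\kappa),
\]
where
\[
b_j=2X+(2j-q)\eps,\qquad X=\frac{m+q/2}\kappa,\qquad\eps=\frac1\kappa .
\]
Thus $\sgn(q)f_q(\kappa)$ is the determinant of the tridiagonal matrix with off-diagonal entries $1$ and diagonal entries $b_j$, for $j$ strictly between $0$ and $q$. This is a polynomial in $(X,\eps)$ depending only on $q$. It is even in $\eps$, because $\eps\mapsto-\eps$ just reverses the order of the diagonal. For $\eps=0$ the recurrence is that of the Chebyshev polynomials $Q_j$, defined by $Q_j(\cos\beta)=\sin j\beta/\sin\beta$. Since $X$ is bounded, we get $f_q(\kappa)=Q_q(X)+O(\kappa^{-2})$.

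Put $\beta=\alpha_\gamma+\pi/2$, so that $\cos\beta=m/\kappa$. The same formula for $q\pm1$ gives
\begin{equation}\label{e:fprime}
f_q'(\kappa)=\tfrac12\big(f_{q-1}(\kappa)-f_{q+1}(\kappa)\big)=-\cos q\beta+O(\kappa^{-1}).
\end{equation}
On $[\kappa-1,\kappa+1]$ the equation \eqref{e:ode} for $f_q$ has uniformly bounded coefficients, so $f_q''=O(1)$ there. Taylor's formula yields
\begin{equation}\label{e:taylor}
f_q(\kappa+\delta)=Q_q\Big(\frac{m+q/2}\kappa\Big)-\delta\cos q\beta+O(\delta^2+\kappa^{-2}),\qquad|\delta|\le1 .
\end{equation}
The zeros of $Q_q$ are the numbers $\cos\beta_0$ with $0<\beta_0<\pi$ and $q\beta_0\in\pi\Z$. With $\beta_0=\ao+\pi/2$, they are exactly the numbers $-\sin\ao$, $\ao\in\cR_q$. They are simple:
\[
Q_q'(-\sin\ao)=-\frac{q\cos q\beta_0}{\cos^2\ao},\qquad \cos q\beta_0=\pm1 .
\]

(a) Take $\delta=\kappa'-\kappa$ in \eqref{e:taylor}. As $\kappa|\delta|\le2|d_q(\gamma)|=O(\kappa^{1/2})$, we find
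\[
|Q_q(m/\kappa)|\le C\kappa^{-1}\big(1+|d_q(\gamma)|\big)=O(\kappa^{-1/2}).
\]
For large $\kappa$, the number $m/\kappa$ is therefore within $C'\kappa^{-1}(1+|d_q(\gamma)|)$ of a zero of $Q_q$. This is (a).

(b) Here $\alpha_\gamma=\ao+O(\kappa^{-1})$. If $\ao\notin\cR_q$, then (a) excludes a neighbour for large $\kappa$. If $\ao\in\cR_q$, we have $X=-\sin\ao+(\eta+q/2)/\kappa$. For bounded $\tau$, formula \eqref{e:taylor} becomes
\[
\kappa f_q\Big(\kappa+\frac\tau\kappa\Big)=-\cos q\beta_0\,\Big(\tau+\frac{q(\eta+q/2)}{\cos^2\ao}\Big)+O(\kappa^{-1}).
\]
By the intermediate value theorem, $f_q$ has a zero $\kappa'=\kappa+\tau/\kappa$ with $\tau=P_\ao(\eta+q)-P_\ao(\eta)+O(\kappa^{-1})$. Then $(m+q,\kappa')$ is a neighbour of $\gamma$, and both formulas follow.
\end{proof}

\subsection{Matrix elements}
We recall the basic facts about semiclassical measures in $\R^2$; see \cite{Ger} and \cite[Chapter 5]{Zw}. Let $\hbar\to0$ and let $(g_\hbar)$ be bounded in $L^2_{\rm loc}(\R^2)$. Along a subsequence there is a measure $\varpi\ge0$ such that
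\[
\la\zeta g_\hbar,b(z,\hbar D_z)\zeta g_\hbar\ra\to\int|\zeta|^2b\,d\varpi\qquad\text{for all }\zeta\in C_c^\infty(\R^2),\ b\in C_c^\infty(\R^4).
\]
If $\hbar\nabla g_\hbar$ is bounded in $L^2_{\rm loc}$, the $z$-marginal of $\varpi$ is the limit of $|g_\hbar|^2dz$. Suppose that $Ag_\hbar=c_\hbar g_\hbar$ on $\R^2$ with real $c_\hbar\to c$, where $A$ is $-\hbar^2\Delta$ or $\hbar D_\varphi$. Then $\varpi$ is carried by the set where the symbol of $A$ (that is, $E^2$ or $J$) equals $c$, and it is invariant under the Hamiltonian flow of that symbol.

\begin{lemma}\label{l:matrix}
Fix $q\in\Z$. As $\kappa\to\infty$ through the modes for which $\gamma+q$ exists,
\[
\big\la\psi_{\gamma+q},\,b(z,\kappa^{-1}D_z)\psi_\gamma\big\ra=\int b\,e^{-iq\theta}\,d\lambda_{1,\alpha_\gamma}+o(1).
\]
The error is uniform over any family of smooth symbols $b(z,\xi)$ whose derivatives of each order $\ge0$ are uniformly bounded.
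\end{lemma}

\begin{proof}
Put $\hbar=1/\kappa$. We have $\psi_\gamma\in H^1(\R^2)$ and $\|\hbar\nabla\psi_\gamma\|=1$. So multiplying $b$ by $\chi(|z|)\chi(|\xi|/R)$, with $R\geq1$, changes the left side by $O(1/R)$ and leaves the integral unchanged. By compactness, it is then enough to treat one symbol $b\in C_c^\infty$ and a sequence of modes with $\alpha_\gamma\to\alpha$. We may extract further subsequences, and $\lambda_{1,\alpha_\gamma}\to\lambda_{1,\alpha}$ weakly.

\emph{The case $|\alpha|=\pi/2$.} Lemma \ref{l:gap}(a) forces $q=0$. A semiclassical measure $\varpi$ of $(\psi_\gamma)$ is a rotation-invariant probability measure on $\{|z|\le1,\ J=-\sin\alpha\}$, and $\int|\xi|^2d\varpi\le1$. On its support $1=|J|\le|z||\xi|\le|\xi|$, so $|z|=|\xi|=1$ almost everywhere. Thus $\varpi$ is carried by a single orbit of the rotations, and $\varpi=\lambda_{1,\alpha}$.

\emph{The case $|\alpha|<\pi/2$.} Consider on all of $\R^2$ the functions $g_j=G_{m+j,\kappa}/\|G_{m,\kappa}\|_{L^2(\D)}$, so that $\psi_\gamma=\one_\D g_0$. Let $N(r)$ be the integral in \eqref{e:lommel}. That identity gives $2N(r)\ge r\cos^2\alpha_\gamma\,N'(r)$ for $r\ge1$, hence $N(r)\le r^{2/\cos^2\alpha_\gamma}N(1)$. So $g_0$ is bounded in $L^2_{\rm loc}$. Since $-\hbar^2\Delta g_0=g_0$, the same holds for every derivative $(\hbar\partial_z)^\nu g_0$.

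A semiclassical measure $\varpi$ of $(g_0)$ lives on the cylinder $\{E=1,\ J=-\sin\alpha\}$, on which $s$ now ranges over $\R$. It is invariant under translations in $s$ and in $\theta$, so it is a multiple of $ds\,d\theta$. It therefore has no mass over $\partial\D$. As $\|g_0\|_{L^2(\D)}=1$, its part over $\D$ is $\lambda_{1,\alpha}$.

By \eqref{e:G}, $g_q=(\hbar D_y\mp i\hbar D_x)^{|q|}g_0$ for $\pm q\ge0$. The symbol of this operator equals $e^{iq\theta}$ on $\{E=1\}$. We may approximate $\one_\D$ by smooth cut-offs, because $\varpi$ has no mass over $\partial\D$. This gives
\[
\|g_q\|_{L^2(\D)}\to1,\qquad\big\la\one_\D g_q,\,b(z,\hbar D_z)\psi_\gamma\big\ra\to\int b\,e^{-iq\theta}d\lambda_{1,\alpha}.
\]
Finally, $\psi_{\gamma+q}$ is a positive multiple of $\one_\D\,g_q(\kappa'z/\kappa)$, and
\[
\|g_q(\kappa'\cdot/\kappa)-g_q\|_{L^2(\D)}\le C|\kappa'-\kappa|\,\|\hbar\nabla g_q\|_{L^2(|z|<2)}\to0 .
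\]
Hence $\|\psi_{\gamma+q}-\one_\D g_q\|\to0$, which finishes the proof.
\end{proof}

\section{Reduction to neighbouring modes}\label{s:reduction}

Let $\cS$ be the Fr\'echet space of smooth symbols that vanish for $|z|\ge2$ and satisfy
\[
|\partial_{z,t}^{\nu}\partial_\xi^{\nu'}\partial_H^ja|\le C_{\nu\nu'j}\,(1+|\xi|^2+|H|)^{-|\nu'|/2-j}.
\]
The support condition costs nothing, since only the values of $a$ over $\D$ enter $W_n(a)$. By the Calder\'on--Vaillancourt theorem \cite[Chapter 4]{Zw}, the norm of $\Op(a)$ on $L^2(\R^3)$ is controlled by the sup norms of finitely many derivatives of $a$.

For $w=\sum_\gamma w_\gamma(t)\psi_\gamma\in L^2(\R\times\D)$, put
\[
\|w\|_*^2=\sum_\gamma\Big(\|w_\gamma\|_{L^2(\R)}^2+\|(D_t-\kappa^2/2)w_\gamma\|^2_{L^2(\R)}\Big).
\]
We call a sequence $(w_n)$ \emph{admissible} if $\|w_n\|_*$ is bounded and $\|w_{n,\gamma}\|_{L^2(\R)}\to0$ for every $\gamma$.

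\begin{proposition}\label{p:reduction}
Let $(a_n)$ be bounded in $\cS$, and let $(v_n)$ and $(w_n)$ be admissible. Then, as $n\to\infty$,
\begin{equation}\label{e:reduction}
\la v_n,\Op(a_n)w_n\ra=\sum_{q\in\Z}\sum_\gamma\int_\R\hat a_{n,q}(\kappa,\alpha_\gamma,t)\,w_{n,\gamma}(t)\,\ovl{v_{n,\gamma+q}(t)}\,dt+o(1).
\end{equation}
\end{proposition}

\begin{proof}
We drop the index $n$. The generator of $R^\tau$ acts continuously on $\cS$. Hence the components $\frac1{2\pi}\int_0^{2\pi}e^{-iq\tau}a\circ R^\tau d\tau$, whose sum is $a$, are $O((1+|q|)^{-2})$ in $\cS$. In particular, the scalar product and the sum in \eqref{e:reduction} are both bounded by a seminorm of $a$ times $\|v\|_{L^2}\|w\|_{L^2}$. So we may approximate $a$ in $\cS$ and $v,w$ in $L^2$, uniformly in $n$. This allows us to assume, for fixed $q$ and $K$, that:
\begin{enumerate}
\item $a\circ R^\tau=e^{iq\tau}a$, so that $\hat a_{q'}=0$ for $q'\ne q$;
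\item the Fourier transform of $a$ in $t$ is supported in $[-K,K]$;
\item the Fourier transforms of $v_\gamma$ and $w_\gamma$ are supported in $\{|H-\kappa^2/2|\le K\}$.
\end{enumerate}
For (2) we convolve in $t$ with a band-limited approximate identity, at a cost $O(1/K)$ in $\cS$. For (3) we truncate the Fourier transforms, at a cost of at most $\|v\|_*/K$ and $\|w\|_*/K$ in $L^2$.

Now $\Op(a)$ adds $q$ to the angular momentum and moves time frequencies by at most $K$. Therefore $\la v_{\gamma'}\psi_{\gamma'},\Op(a)w_\gamma\psi_\gamma\ra$ vanishes unless $\gamma'=(m+q,\kappa')$ with $|\kappa'^2-\kappa^2|\le6K$. Except for finitely many $\gamma$, this forces $\gamma'=\gamma+q$. Finitely many modes contribute $o(1)$, by admissibility. Thus
\[
\la v,\Op(a)w\ra=\sum_\gamma\la v_{\gamma+q}\psi_{\gamma+q},\Op(a)w_\gamma\psi_\gamma\ra+o(1).
\]

In the term of index $\gamma$ we freeze $H$ at $\kappa^2/2$. By (3), the error is given by the symbol
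\[
\big(a(z,\xi,t,H)-a(z,\xi,t,\kappa^2/2)\big)\,\chi\Big(\frac{H-\kappa^2/2}K\Big),
\]
which is $O(\kappa^{-2})$ together with all its derivatives. The symbols $b(z,\xi)=a(z,\kappa\xi,t,\kappa^2/2)$ have derivatives bounded uniformly in $n$, $t$ and $\kappa$. Applying Lemma \ref{l:matrix} at each time, we obtain
\[
\Big|\la v_{\gamma+q}\psi_{\gamma+q},\Op(a)w_\gamma\psi_\gamma\ra-\int\hat a_q(\kappa,\alpha_\gamma,t)\,w_\gamma\ovl{v_{\gamma+q}}\,dt\Big|\le\eps_\gamma\|v_{\gamma+q}\|_{L^2}\|w_\gamma\|_{L^2},
\]
where $\eps_\gamma$ is independent of $n$ and tends to $0$ as $\kappa\to\infty$. The sum of these errors is at most $\|v\|_{L^2}(\sum_\gamma\eps_\gamma^2\|w_\gamma\|_{L^2}^2)^{1/2}$, which tends to zero by admissibility.
\end{proof}

\section{Proof of Theorems \ref{t:sc} and \ref{t:ml}}\label{s:proof}

\subsection{A common setting}\label{s:setting}
We may assume that $u_n^0\rightharpoonup0$. In Theorem \ref{t:sc} this follows from oscillation from below. In Theorem \ref{t:ml}, extract a weak limit $u^0$ and put $u=U_Vu^0$. Let $A_R$ be the operator appearing in \eqref{e:muml}. Then
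\[
\la u_n,A_Ru_n\ra=\la u,A_Ru\ra+\la u_n-u,\Op(a)(u_n-u)\ra+o(1),
\]
since $u_n-u\rightharpoonup0$ and $\Op(a)-A_R$ is smoothing. The first term on the right tends to $0$ as $R\to\infty$. After replacing $u_n^0$ by $u_n^0-u^0$, we thus have $\mu^\infty(a)=\lim_nW_n(a)$. We also assume, as we may, that $\|u_n^0\|\le1$ and $h_n\le1$.

The two theorems are treated together with the notation
\[
\begin{array}{llll}
\text{semiclassical case:}&a_n=a(z,h_n\xi,t,h_n^2H),&E_\gamma=h_n\kappa,&\cE=[0,\infty);\\[2pt]
\text{microlocal case:}&a_n=a,&E_\gamma=1,&\cE=\{1\}.
\end{array}
\]
In the second case, $\hat a_q$ is from now on computed from $a_{\rm hom}$. In both cases $(a_n)$ is bounded in $\cS$, after a cut-off in $z$.

Write $u_n(t)=\sum_\gamma c_\gamma(t)\psi_\gamma$, omitting the index $n$. We have $c_\gamma(t)\to0$ for every $\gamma$ and $t$, and
\begin{equation}\label{e:c}
\sum_\gamma|c_\gamma(t)|^2\le1,\qquad D_tc_\gamma=\frac{\kappa^2}2c_\gamma+(Vu_n)_\gamma .
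\end{equation}
We shall often use the following observation without comment. If $\gamma'$ and $\gamma''$ depend injectively on $\gamma$, then $|\sum_\gamma F_n(\gamma)c_{\gamma'}\ovl{c_{\gamma''}}|\le\sup|F_n|$. Moreover, this sum tends to $0$ if the $F_n$ are uniformly bounded and $\sup_n|F_n(\gamma)|\to0$ as $\kappa\to\infty$.

Let $\zeta\in C_c^\infty(\R_t)$ equal $1$ near the time support of $a$. By \eqref{e:c}, $(\zeta u_n)$ is admissible. Integration by parts in $H$ shows that the kernel of $\Op(a_n)(1-\zeta)$ is smooth and rapidly decaying in time, uniformly in $n$. Since $u_n\rightharpoonup0$, it contributes $o(1)$ to $W_n(a_n)$. Proposition \ref{p:reduction} then gives
\begin{equation}\label{e:W}
W_n(a_n)=\sum_q\sum_\gamma\int\hat a_q(E_\gamma,\alpha_\gamma,t)\,c_\gamma\,\ovl{c_{\gamma+q}}\,dt+o(1).
\end{equation}

The sums in \eqref{e:W} will be described by the measures
\begin{align*}
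\bar\mu_n(t)&=\sum_\gamma|c_\gamma(t)|^2\,\delta_{(E_\gamma,\alpha_\gamma)}&&\text{on }\cE\times[-\pi/2,\pi/2],\\
\rho^{k,l}_{\ao,n}(t)&=\sum_\gamma c_{\gamma+k}(t)\,\ovl{c_{\gamma+l}(t)}\,\delta_{(E_\gamma,\eta_\ao(\gamma))}&&\text{on }\cE\times\R,
\end{align*}
where $\ao\in\cR$ and $k,l\in p(\ao)\Z$. Their total variations are at most $1$. By \eqref{e:c},
\begin{equation}\label{e:product}
D_t\big(c_{\gamma+k}\ovl{c_{\gamma+l}}\big)=(d_k-d_l)(\gamma)\,c_{\gamma+k}\ovl{c_{\gamma+l}}+(Vu_n)_{\gamma+k}\ovl{c_{\gamma+l}}-c_{\gamma+k}\ovl{(Vu_n)_{\gamma+l}} .
\end{equation}
By Lemma \ref{l:gap}(b), $d_k-d_l$ is bounded wherever $\eta_\ao$ is. So the pairing of any of these measures with a compactly supported continuous function is locally Lipschitz in $t$, uniformly in $n$. By the Arzel\`a--Ascoli theorem and a diagonal extraction, we may assume that they all converge vaguely for every $t$. The limits $\bar\mu(t)$ and $\rho_\ao^{k,l}(t)$ are vaguely continuous in $t$, and their values at $t=0$ depend only on the initial data.

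\subsection{The effect of the potential}

\begin{lemma}\label{l:evol}
Fix $k,l\in\Z$ and a set of modes $\gamma$ on which $\gamma+k$ and $\gamma+l$ exist and $d_k-d_l$ is bounded. Let $F_n$ be uniformly bounded functions supported in this set. Then, with an error tending to zero in $\mathcal D'(\R_t)$,
\begin{multline*}
D_t\sum_\gamma F_n(\gamma)\,c_{\gamma+k}\ovl{c_{\gamma+l}}=\sum_\gamma F_n(\gamma)(d_k-d_l)(\gamma)\,c_{\gamma+k}\ovl{c_{\gamma+l}}\\
+\sum_q\sum_\gamma F_n(\gamma)\hat V_q(\alpha_\gamma,t)\Big(c_{(\gamma+k)-q}\,\ovl{c_{\gamma+l}}-c_{\gamma+k}\,\ovl{c_{(\gamma+l)+q}}\Big)+o(1).
\end{multline*}
\end{lemma}

\begin{proof}
Multiply \eqref{e:product} by $g(t)F_n(\gamma)$, where $g\in C_c^\infty(\R)$, then sum and integrate. The second term on the right gives $\la v_n,Vu_n\ra$, where
\[
v_n=\sum_\gamma\ovl{g\,F_n(\gamma)}\,c_{\gamma+l}\,\psi_{\gamma+k}.
\]
This sequence is admissible, by \eqref{e:c} and the bound on $d_k-d_l$. After a smooth extension and cut-offs in $(z,t)$, the potential is a symbol in $\cS$. Proposition \ref{p:reduction} thus allows us to replace $(Vu_n)_{\gamma+k}$ by $\sum_q\hat V_q(\alpha_{\gamma'},t)c_{\gamma'}$, where $\gamma'=(\gamma+k)-q$. We may then replace $\alpha_{\gamma'}$ by $\alpha_\gamma$. The last term of \eqref{e:product} is treated in the same way, using $\ovl{\hat V_{-q}}=\hat V_q$.
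\end{proof}

\begin{lemma}\label{l:actions}
The measure $\bar\mu=\bar\mu(t)$ is independent of $t$ and gives no mass to $\{E=0\}$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{l:evol} with $k=l=0$ and $F_n(\gamma)=f(E_\gamma,\alpha_\gamma)$, where $f$ is continuous with compact support. After a change of index, the right side is
\[
\sum_q\sum_\gamma\Big(F_n(\gamma+q)\hat V_q(\alpha_{\gamma+q},t)-F_n(\gamma)\hat V_q(\alpha_\gamma,t)\Big)c_\gamma\ovl{c_{\gamma+q}}+o(1).
\]
For each $q$ the bracket tends to $0$ as $\kappa\to\infty$, uniformly in $n$. Hence $D_t\bar\mu=0$.

In the semiclassical case, let $\phi$ be the projection of $u_n^0$ on the modes with $h_n\kappa<\eps^2$. Then $\|h_n\nabla\phi\|_{L^2(\R^2)}\le\eps^2$, so $\|\one_{|h_nD_z|>\eps}\phi\|\le\eps$. It follows that
\[
\bar\mu_n(0)(\{E<\eps^2\})=\la\phi,u_n^0\ra\le\eps+\|\one_{|h_nD_z|\le\eps}u_n^0\| .
\]
Let $n\to\infty$ and then $\eps\to0$.
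\end{proof}

\subsection{Propagation at a rational angle}

\begin{proposition}\label{p:rational}
Let $\ao\in\cR$. There are a finite measure $\ell_\ao\geq0$ on $\R/2\pi\Z\times\cE$ and nonnegative operators $\sigma_\ao$ of trace one satisfying \eqref{e:heis}, with $\ell_\ao$ and $\sigma_\ao(\cdot,0)$ determined by the initial data, such that
\begin{equation}\label{e:rhotrace}
\int_{\cE\times\R}f(E)\,d\rho_\ao^{0,q}(t)=\int f(E)\Tr\big(e^{iq\theta}\sigma_\ao(\omega,E,t)\big)\,d\ell_\ao
\end{equation}
for all $t$, all $q\in p(\ao)\Z$ and all bounded Borel functions $f$.
\end{proposition}

\begin{proof}
We omit the subscript $\ao$. The indices $k,l$ run over $p\Z$.

\emph{Step 1: the limit equation.} Apply Lemma \ref{l:evol} with $F_n(\gamma)=f(E_\gamma,\eta(\gamma))$, where $f\in C_c(\cE\times\R)$. Fix $q$, and let $\kappa\to\infty$ with $\eta(\gamma)$ bounded. Then $\alpha_\gamma\to\ao$. By Lemma \ref{l:gap}(b) and the separation of the zeros, $(\gamma+k)-q$ eventually equals $\gamma+(k-q)$ if $q\in p\Z$, and does not exist otherwise. The same applies to $(\gamma+l)+q$. Using the formula for $d_k$ and $d_l$, we obtain
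\begin{equation}\label{e:system}
D_t\rho^{k,l}=\big(P(\eta+k)-P(\eta+l)\big)\rho^{k,l}+\sum_{q\in p\Z}\hat V_q(\ao,t)\big(\rho^{k-q,l}-\rho^{k,l+q}\big).
\end{equation}
Integrated in time, this is an identity between measures. We may thus restrict it to $\cF=\cE\times[0,p)$.

On $\cF$, a solution of \eqref{e:system} with uniformly bounded total variations is determined by its value at $t=0$. Indeed, multiplying $\rho^{k,l}$ by $e^{-it(P(\eta+k)-P(\eta+l))}$ removes the first term. Since $\sum_q|\hat V_q|$ is locally bounded, Gronwall's lemma then applies to the supremum over $k,l$ of the total variations.

The change of index $\gamma\mapsto\gamma+k$ and Lemma \ref{l:gap}(b) also give
\[
\int f(E,\eta)\,d\rho^{k,k+q}=\int f(E,\eta-k)\,d\rho^{0,q},\qquad q\in p\Z .
\]
The translates of $\cF$ by $p\Z$ partition $\cE\times\R$. Hence, for bounded Borel $f$,
\begin{equation}\label{e:fold}
\int_{\cE\times\R}f(E)\,d\rho^{0,q}(t)=\sum_k\int_\cF f(E)\,d\rho^{k,k+q}(t).
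\end{equation}

\emph{Step 2: the initial state.} Let $\tilde\ell$ be the restriction of $\sum_k\rho^{k,k}(0)$ to $\cF$. By \eqref{e:fold} its mass is at most $1$. The matrix of measures $(\rho^{k,l}(0))$ is nonnegative, because each matrix $(c_{\gamma+k}\ovl{c_{\gamma+l}})$ is. By the Radon--Nikodym theorem, $\rho^{k,l}(0)=s^{k,l}\,\tilde\ell$ on $\cF$, where $(s^{k,l}(E,\eta))$ is almost everywhere a nonnegative matrix of trace one. With $e_\eta(\theta)=(2\pi)^{-1/2}e^{i\eta\theta}$, define
\[
\tilde\sigma(E,\eta,t)=U_{\ao,2\pi\eta}(t)\Big(\sum_{k,l}s^{k,l}(E,\eta)\,|e_{\eta+k}\ra\la e_{\eta+l}|\Big)U_{\ao,2\pi\eta}(t)^* .
\]
This is a nonnegative operator of trace one, and it is continuous in $t$ for the trace norm.

\emph{Step 3: identification.} The $e_{\eta+k}$, $k\in p\Z$, are orthonormal in $\cH_{2\pi\eta}$. Their closed span is invariant under \eqref{e:circle}, since $\la V\ra_\ao$ has period $2\pi/p$. In this basis the Hamiltonian of \eqref{e:circle} has matrix $P(\eta+k)\delta_{kl}+\hat V_{k-l}(\ao,t)$. So the measures $\la e_{\eta+k},\tilde\sigma(t)e_{\eta+l}\ra\,\tilde\ell$ solve \eqref{e:system}. By uniqueness they equal $\rho^{k,l}(t)$ on $\cF$. The right side of \eqref{e:fold} is therefore
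\[
\int_\cF f(E)\Tr\big(e^{iq\theta}\tilde\sigma(E,\eta,t)\big)\,d\tilde\ell .
\]
Let $\ell$ and $\sigma(t)\ell$ be the images of $\tilde\ell$ and $\tilde\sigma(t)\tilde\ell$ under the $p$-to-one map $(E,\eta)\mapsto(\omega,E)$, where $\omega=2\pi\eta$ modulo $2\pi$. Then \eqref{e:rhotrace} holds. Each $\sigma(\omega,E,t)$ is a convex combination, with weights independent of $t$, of $p$ operators that all evolve under $U_{\ao,\omega}$. This gives \eqref{e:heis}.
\end{proof}

\subsection{End of the proof}
Let $\bar\ell_\ao$ be the $E$-marginal of $\ell_\ao$. By \eqref{e:rhotrace} it is also that of $\rho_\ao^{0,0}$. For continuous $f\ge0$ with compact support,
\[
\int f(E,\ao)\chi(\eta/R)\,d\rho_\ao^{0,0}=\lim_n\sum_\gamma f(E_\gamma,\alpha_\gamma)\,\chi\big(\eta_\ao(\gamma)/R\big)|c_\gamma|^2\le\int f\,d\bar\mu .
\]
Letting $R\to\infty$ gives $\bar\ell_\ao\otimes\delta_\ao\le\bar\mu$. In particular $\ell_\ao$ gives no mass to $\{E=0\}$. The measures $\bar\ell_\ao\otimes\delta_\ao$ are mutually singular, so
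\[
\mu''=\bar\mu-\sum_{\ao\in\cR}\bar\ell_\ao\otimes\delta_\ao\ \ge0 .
\]
Define $\mu_\ao$ by \eqref{e:trace} for $\ao\in\cR$, and set
\[
\mu=\Big(\int\lambda_{E,\alpha}\,d\mu''\Big)dt+\sum_{\ao\in\cR}\mu_\ao .
\]
Split the first term into $\mu_{Leb}$ and $\mu_{\pm\pi/2}$, according to whether $|\alpha|<\pi/2$ or $\alpha=\pm\pi/2$. For $\ao\in\cR$, the measure $\mu_\ao$ is a nonnegative superposition of uniform measures on closed orbits, so it is invariant. Thus $\mu$ has properties (i)--(iv), and $\int a\,d\mu=\int[a]\,d\mu$.

It remains to show that $W_n(a_n)\to\int a\,d\mu$. We claim that
\begin{equation}\label{e:final}
\lim_n\sum_\gamma I_\gamma=\int f\,e^{iq\theta}\,d\mu,\qquad\text{where }I_\gamma=\int f(E_\gamma,\alpha_\gamma,t)\,c_\gamma\,\ovl{c_{\gamma+q}}\,dt,
\end{equation}
for every $q\in\Z$ and every compactly supported $f(E,\alpha,t)$ with $f$ and $\partial_tf$ continuous.

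For $q=0$, both sides equal $\iint f\,d\bar\mu\,dt$ by Lemma \ref{l:actions}.

Let $q\ne0$. We have $\int e^{iq\theta}d\lambda_{E,\alpha}=0$. Also $\la e^{iq\theta}\ra_\ao$ equals $e^{iq\theta}$ if $\ao\in\cR_q$, and vanishes otherwise. By \eqref{e:rhotrace}, the right side of \eqref{e:final} is therefore
\begin{equation}\label{e:rhs}
\sum_{\ao\in\cR_q}\int_\R\int_{\cE\times\R}f(E,\ao,t)\,d\rho_\ao^{0,q}(t)\,dt .
\end{equation}
For the left side, use \eqref{e:product} with $(k,l)=(0,q)$ and integrate by parts in $t$. With the Cauchy--Schwarz inequality this gives
\[
\sum_\gamma\big(1+|d_q(\gamma)|\big)|I_\gamma|\le C,
\]
uniformly in $n$. By Lemma \ref{l:gap}(a), the sum of $|I_\gamma|$ over the modes with $|\eta_\ao(\gamma)|\ge R$ for all $\ao\in\cR_q$ is at most $C'/R+o(1)$. For distinct $\ao$, the functions $\chi(\eta_\ao(\gamma)/R)$ have disjoint supports, up to finitely many modes. Hence
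\[
\sum_\gamma I_\gamma=\sum_{\ao\in\cR_q}\sum_\gamma\chi\big(\eta_\ao(\gamma)/R\big)I_\gamma+O(1/R)+o(1).
\]
As $n\to\infty$, the double sum converges to \eqref{e:rhs} with the extra factor $\chi(\eta/R)$ under the integral. Letting $R\to\infty$ proves \eqref{e:final}.

Finally, take $f=\hat a_q$ in \eqref{e:final} and sum over $q$, which is allowed because $\sum_q\sup|\hat a_q|<\infty$. By \eqref{e:W},
\[
\lim_nW_n(a_n)=\int\sum_q\hat a_q\,e^{iq\theta}\,d\mu=\int[a]\,d\mu=\int a\,d\mu .
\]
This proves Theorems \ref{t:sc} and \ref{t:ml}.\qed

\section{Proof of Corollary \ref{c:ac} and Theorem \ref{t:obs}: regularity and observability}\label{s:obs}

These deductions follow \cite[Sections 2.7 and 7]{ALM}, except that we read the Neumann trace directly from the eigenfunction expansion.

\subsection{Absolute continuity}
By Section \ref{s:setting}, a limit of $|u_n|^2dz\,dt$ is the sum of $|U_V(t)u^0|^2dz\,dt$ and of the $(z,t)$-marginal of a measure $\mu^\infty$. It therefore has the form $\nu_t\,dt$, and $\nu_t$ has mass one by conservation of the $L^2$ norm.

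If $\sigma=\sum_js_j|v_j\ra\la v_j|$, then $\Tr(f\sigma)=\int f\sum_js_j|v_j|^2d\theta$. So the part of $\mu^\infty(t)$ over $\D$ is a superposition of measures that are absolutely continuous in $(s,\theta)$, on tori with $|\alpha|<\pi/2$. On such a torus the map $(s,\theta)\mapsto z$ has Jacobian $s$, which is nonzero almost everywhere. Corollary \ref{c:ac} follows.\qed

\subsection{Unique continuation for the measures}
As in \cite[Section 7.1]{ALM}, we use unique continuation in one dimension; see \cite[Appendix B]{Lau} and the references there. It states that if $c\in\R\setminus\{0\}$, $W(t,\theta)$ is smooth and periodic in $\theta$, and $v\in C([0,T];\cH_\omega)$ solves $D_tv=(cD_\theta^2+W)v$ and vanishes on $(0,T)\times I$ for a nonempty open interval $I$, then $v=0$.

\begin{lemma}\label{l:ucp}
Let $\Gamma\neq\emptyset$ be open in $\partial\D$. If $\mu^\infty$ gives no mass, for $0<t<T$, to the chords that end in $\Gamma$, then $\mu^\infty=0$.
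\end{lemma}

\begin{proof}
For each $\alpha$, these chords correspond to a nonempty open set of angles $\theta$. Every $\lambda_{1,\alpha}$ charges that set, so $\mu_{Leb}=\mu_{\pm\pi/2}=0$. Let $\ao\in\cR$ and suppose that $\ell_\ao\ne0$. For $\ell_\ao$-almost every $\omega$, take an eigenvector $v$ of $\sigma_\ao(\omega,1,0)$ with positive eigenvalue. By \eqref{e:trace} and \eqref{e:heis}, $U_{\ao,\omega}(t)v$ vanishes on a set $(0,T)\times I$. Hence $v=0$, a contradiction.
\end{proof}

\subsection{The observability inequalities}

\begin{lemma}\label{l:compact}
In both cases of Theorem \ref{t:obs}, the operator $\cO:\cX\to L^2$ is bounded. If $u_n^0\rightharpoonup0$ in $\cX$ and $\cO u_n^0\to0$, then $u_n^0\to0$ in $\cX$.
\end{lemma}

\begin{proof}
It is enough to prove convergence along a subsequence. Data that tend weakly to zero in $L^2$ and have $\mu^\infty=0$ tend strongly to zero, as one sees by testing with a function of $t$.

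(a) Boundedness is clear. The measure $\mu^\infty$ vanishes over $(0,T)\times\Omega$ and is uniform along chords. We have $[\one_\Omega]>0$ on every chord that ends in $\Omega\cap\partial\D$. So Lemma \ref{l:ucp} applies.

(b) Let $\Lambda=(-\Delta)^{1/2}$ with Dirichlet conditions, and put $w=\Lambda u$. Since $V$ is bounded on $H_0^1(\D)$, we have $\|gw\|_*\le C_g\|u^0\|_{H^1}$ for $g\in C_c^\infty(\R_t;\R)$. With $\epsilon_\gamma=\sgn J_m'(\kappa)$,
\[
g\,\partial_ru|_{\partial\D}=\pi^{-1/2}\sum_\gamma\epsilon_\gamma\,g(t)w_\gamma(t)\,e^{im\varphi}.
\]
For fixed $m$, the numbers $\kappa^2/2$ are more than $1$ apart. Take the Fourier transform in $t$ and apply the Cauchy--Schwarz inequality in $\kappa$, with weights $1+|H-\kappa^2/2|$. This bounds the $L^2$ norm of the sum by $C\|gw\|_*$, so $\cO$ is bounded. It also bounds the contribution of the frequencies $|H-\kappa^2/2|>K$ by $CK^{-1/2}\|gw\|_*$.

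Now let $w_n=\Lambda u_n$, so that $(gw_n)$ is admissible. Truncating in frequency as in Proposition \ref{p:reduction}, we obtain
\begin{equation}\label{e:bdry}
\iint g^2e^{iq\varphi}|\partial_ru_n|^2\,d\varphi\,dt=2\sum_\gamma\epsilon_\gamma\epsilon_{\gamma+q}\int g^2\,w_{n,\gamma}\ovl{w_{n,\gamma+q}}\,dt+o(1).
\end{equation}
In the notation of Lemma \ref{l:gap}, $\epsilon_\gamma\epsilon_{\gamma+q}$ is the sign of $-f_q'(\kappa')$. As $\kappa\to\infty$, this number is $\cos q\beta+o(1)$ by \eqref{e:fprime}, and $\sin q\beta\to0$ by part (a) of that lemma. Thus $\epsilon_\gamma\epsilon_{\gamma+q}=e^{iq(\alpha_\gamma+\pi/2)}+o(1)$.

The function $w_n$ solves \eqref{e:S} up to the error $[\Lambda,V]u_n$. We have
\[
[\Lambda,V]=\frac2\pi\int_0^\infty\tau^2(\Lambda^2+\tau^2)^{-1}[\Lambda^2,V](\Lambda^2+\tau^2)^{-1}d\tau .
\]
Here $[\Lambda^2,V]$ is a differential operator of order one, and $\|\Lambda^{1/2}(\Lambda^2+\tau^2)^{-1}\|\le C(1+\tau)^{-3/2}$. So $\|[\Lambda,V]u_n(t)\|\le C\|\Lambda^{1/2}u_n(t)\|$, which is locally bounded in $t$ and tends to zero by compactness. By Remark \ref{r:approx}, \eqref{e:final} holds for the coefficients of $w_n$, with the measure $\mu^\infty$ of the data $\Lambda u_n^0$. Then \eqref{e:bdry} gives
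\[
\lim_n\iint g^2\,b(\varphi)|\partial_ru_n|^2\,d\varphi\,dt=2\int g^2\,b(\theta+\alpha+\pi/2)\,d\mu^\infty
\]
for trigonometric polynomials $b$, and hence for continuous $b$. Since $\theta+\alpha+\pi/2$ is the polar angle of the end of the chord, Lemma \ref{l:ucp} gives $\mu^\infty=0$. Thus $\Lambda u_n^0\to0$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:obs}]
We use the compactness-uniqueness argument of \cite{BLR}. Suppose that $\cO$ is injective and that the inequality fails. Then there are unit vectors $u_n^0\in\cX$ with $\cO u_n^0\to0$. Their weak limit points lie in $\ker\cO=\{0\}$, which contradicts Lemma \ref{l:compact}.

It remains to prove injectivity when $V$ is independent of $t$. By Lemma \ref{l:compact}, the kernel $N_T$ of $\cO$ has finite dimension for every $T>0$, and it decreases with $T$. Choose $0<T'<T''\le T$ with $N_{T'}=N_{T''}$. This space contains $N_T$ and is invariant under $U_V(t)$ for $0\le t\le T''-T'$. If it were nonzero, it would contain a Dirichlet eigenfunction of $-\frac12\Delta+V$ that vanishes on $\Omega$, or has zero Cauchy data on $\Gamma$. Elliptic unique continuation excludes this.
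\end{proof}

\appendix

\section{The sign of the kinetic energy}\label{s:sign}

The sign of $P_\ao$ can be checked against McMahon's expansion \cite[\S15.53]{Wat}. For fixed $m\ge0$, the $k$-th zero of $J_m$ satisfies
\[
\frac{\kappa^2}2=\frac{\pi^2}2\Big(k+\frac m2-\frac14\Big)^2-\frac{m^2}2+\frac18+o(1),\qquad k\to\infty .
\]
Among neighbours $k+m/2$ is constant, so the energy varies like $-m^2/2=P_0(m)$. The opposite sign in \cite{ALM} appears to come from Section 4.6 there, where an expansion containing $\alpha-\ao$ is applied to a factor containing $\ao-\alpha$. We now show that no other choice of $\ell_\ao$ and $\sigma_\ao$ can make up for it.

\begin{proposition}
Let $\kappa_n$ be the $n$-th positive zero of $J_1$, and let $g\in C^\infty(\R)$ vanish for $t\le0$ and be positive for $t>0$. Take
\[
h_n=1/\kappa_n,\qquad u_n^0=2^{-1/2}\big(\psi_{(1,\kappa_n)}-\psi_{(-1,\kappa_n)}\big),\qquad V=3\eps g(t)(y^2-x^2).
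\]
For small $\eps>0$, the conclusions of Theorems \ref{t:sc} and \ref{t:ml} fail if $P_\ao$ is replaced by $-P_\ao$.
\end{proposition}

\begin{proof}
The data are $h_n$-oscillating from below by Lemma \ref{l:matrix}. For $\ao=0$ we have $p=2$, $\eta_0(\gamma)=m$ and $\la V\ra_0=\eps g(t)\cos2\theta$. Put $S=\pi^{-1/2}\sin\theta$ and $C=\pi^{-1/2}\cos\theta$. Define $v_\pm(t)\in\cH_0$ and $M_\pm$ by
\[
D_tv_\pm=\big(\pm\tfrac12D_\theta^2+\eps g(t)\cos2\theta\big)v_\pm,\qquad v_\pm(0)=S,\qquad M_\pm(t)=\int_0^{2\pi}\cos2\theta\,|v_\pm|^2d\theta .
\]
The construction of Section \ref{s:proof} gives $\mu=\mu_0$. Here $\ell_0$ is the unit mass at $(\omega,E)=(0,1)$, and $\sigma_0$ at time $0$ is the projector on $S$. Hence $\int\cos2\theta\,d\mu(t)=M_-(t)$, which equals $-1/2$ for $t\le0$.

Suppose that $\mu$ also has a decomposition with the opposite sign. Since $\mu$ is carried by $\{\alpha=0\}$, only the Lebesgue term and the term $\ao=0$ can occur. Let $(\ell',\sigma')$ describe the latter. Then
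\[
\int\Tr\sigma'\,d\ell'\le1,\qquad M_-(t)=\int\Tr\big(\cos2\theta\;\sigma'(t)\big)\,d\ell' .
\]
For $t\le0$ the evolution is free, and $e_\eta$ and $e_{\eta+2}$ have the same energy only if $\eta=-1$. Averaging over $t\in(-T,0)$ and letting $T\to\infty$, we get
\[
-\frac12=\int_{\omega=0}\operatorname{Re}\la e_{-1},\sigma'(0)e_1\ra\,d\ell'=\frac12\int_{\omega=0}\big(\la C,\sigma'(0)C\ra-\la S,\sigma'(0)S\ra\big)\,d\ell' .
\]
This forces $\sigma'(0)\ell'$ to be the projector on $S$ times a probability measure carried by $\{\omega=0\}$. Consequently $M_-=M_+$.

However, $2\cos2\theta\sin\theta=\sin3\theta-\sin\theta$, and the free energies of $\sin3\theta$ and $\sin\theta$ differ by $\pm4$. Duhamel's formula therefore gives
\[
M_\pm(t)=-\frac12\mp\frac\eps2\int_0^tg(\tau)\sin\big(4(t-\tau)\big)\,d\tau+O(\eps^2).
\]
The integral is positive at $t=\pi/4$. So $M_+\ne M_-$ for small $\eps$, a contradiction.
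\end{proof}

\end{document}
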